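\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newenvironment{rmks}{\begin{trivlist}\item[]{\bf Remarks:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{prp}{Proposition}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{{\rm P}}

\begin{document}
\title{Interpolation and very stable points\\ on the intersection of two quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
A vector bundle on a curve is very stable, in the terminology of Laumon \cite{L}, when zero is its only nilpotent Higgs field, and is otherwise called wobbly. The same distinction can be drawn for the points of a smooth $n$-dimensional intersection of two quadrics $X$, because Beauville, Etesse, H\"oring, Liu and Voisin \cite{Betal} have constructed an integrable system on $T^*X$. They showed that a general point is very stable. The exact condition is due to Hitchin \cite[Proposition 1]{H}: squaring the coordinates sends a point of $X$ to a divisor of degree $n$ on $\PP^1$, the zeros of a polynomial $p$, and the point is very stable precisely when this divisor is reduced. The wobbly locus had been described earlier for $n=2$ in \cite{DP} and for $n=3$ in \cite{DPS}.

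The only proof for all $n$ that we know of is the one in \cite{H}, which is quoted in \cite{BHL} and \cite{BM}. It converts a cotangent vector into a parabolic Higgs field, performs a Hecke transformation, separates variables at the roots of $p$ and evaluates a determinant of Cauchy type. A root at infinity is handled by a change of coordinate, and a point on a coordinate hyperplane by induction on the dimension. The converse is written out for a single double root, with an indication that it adapts to the other cases.

This note gives a shorter proof which needs none of these steps. Lagrange interpolation turns the vanishing of the integrable system into one equation $ap=b^2$ between polynomials. If $p$ has distinct roots then it divides $b$, and the quotient shows that the cotangent vector is zero. If $p$ has a square factor then we can write down a non-zero solution. The argument is the same on and off the coordinate hyperplanes, and for all multiplicities.

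Several ingredients are borrowed. The triple $p,b,a$ is of the kind that Mumford, following Jacobi, used for the Neumann system \cite[Chapter IIIa]{M}. It appears in \cite{H} as the entries of the Higgs field, and Hitchin notes there that nilpotency forces a root of $p$ to be multiple provided $a$ does not vanish at it. The auxiliary vector $w$ in our converse is the one that Bhattacharya and Matsubara construct, also by interpolation, to parametrize the points where $p$ has a multiple root \cite[Section 2.1]{BM}; they take the criterion itself as known. What we add is the identification of $b/p$ with a conormal vector, which removes the proviso on $a$, and the use of $w$ to produce a nilpotent cotangent vector.

Sections \ref{cot} and \ref{poly} set up the notation and Section \ref{main} contains the proof, which takes nothing from the literature except the definition of the integrable system. In the last section the same calculation gives all the nilpotent cotangent vectors at a wobbly point.

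\section{Cotangent vectors}\label{cot}
Let $n\ge 1$ and $N=n+3$, and let $\mu_1,\dots,\mu_N$ be distinct complex numbers. Our smooth intersection $X\subset \PP^{N-1}$ is
$$\sum_{i=1}^N x_i^2=0,\qquad \sum_{i=1}^N\mu_ix_i^2=0.$$
Fix a vector $x\in\C^N$ representing a point of $X$. A cotangent vector to $X$ there is the restriction of a cotangent vector $\sum y_i\,dx_i$ to projective space, where $\sum x_iy_i=0$. The conormal space is spanned by the differentials of the two equations, so $y$ represents zero in $T_x^*X$ if and only if
\begin{equation}\label{zero}
y_i=\ell(\mu_i)x_i\quad (1\le i\le N)\qquad\mbox{for a polynomial $\ell$ of degree $\le 1$.}
\end{equation}

The integrable system (\cite[Proposition 7.4]{Betal}, \cite[Section 3]{H}) is given by the functions
$$f_i=\sum_{j\ne i}\frac{(x_iy_j-x_jy_i)^2}{\mu_i-\mu_j},\qquad 1\le i\le N.$$
We call a cotangent vector {\it nilpotent} if every $f_i$ vanishes on it. The point $x$ is {\it very stable} if the only nilpotent vector in $T^*_xX$ is zero.

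\section{Three polynomials}\label{poly}
Put $D(z)=\prod_i(z-\mu_i)$ and $d_i=D'(\mu_i)\ne 0$. For any $y\in\C^N$ consider
$$p=D\sum_{i=1}^N\frac{x_i^2}{z-\mu_i},\qquad b=D\sum_{i=1}^N\frac{x_iy_i}{z-\mu_i},\qquad a=D\sum_{i=1}^N\frac{y_i^2}{z-\mu_i}.$$
These are Lagrange interpolation formulas: $p,b,a$ are the {\it unique} polynomials of degree $\le n+2$ with
\begin{equation}\label{values}
p(\mu_i)=d_ix_i^2,\qquad b(\mu_i)=d_ix_iy_i,\qquad a(\mu_i)=d_iy_i^2\qquad (1\le i\le N).
\end{equation}
In particular $p\ne 0$. Expanding $(z-\mu_i)^{-1}=z^{-1}+\mu_iz^{-2}+\cdots$, we see that the equations of $X$ are equivalent to $\deg p\le n$, and that the condition $\sum x_iy_i=0$ for $y$ to be a cotangent vector is equivalent to $\deg b\le n+1$.

We count $\infty$ as a root of $p$ of multiplicity $n-\deg p$, so that $p$ always has $n$ roots in $\PP^1$. They are distinct exactly when $p$ is square-free and $\deg p\ge n-1$.

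Lagrange's identity, followed by partial fractions, gives
$$\frac{ap-b^2}{D^2}=\sum_{i<j}\frac{(x_iy_j-x_jy_i)^2}{(z-\mu_i)(z-\mu_j)}=\sum_{i=1}^N\frac{f_i}{z-\mu_i}.$$
A cotangent vector is therefore nilpotent if and only if
\begin{equation}\label{nil}
ap=b^2.
\end{equation}

\begin{rmks}

\noindent 1. Adding the vector (\ref{zero}) to a cotangent vector $y$ replaces $b$ by $b+\ell p$ and $a$ by $a+2\ell b+\ell^2p$, since these have degree $\le n+2$ and the values required by (\ref{values}). This leaves $ap-b^2$ unchanged, which confirms that the $f_i$ are well defined on $T^*X$.

\noindent 2. The map $(x_i)\mapsto (x_i^2)$ is the quotient of $\PP^{N-1}$ by the group $\Z_2^{n+2}$ of sign changes. By (\ref{values}) the coefficients of $p$ are linear coordinates on the target, and $X$ is the inverse image of the subspace $\deg p\le n$. So taking the roots of $p$ gives the identification of $X/\Z_2^{n+2}$ with $\PP^n={\rm Sym}^n\PP^1$ found in \cite{H}.
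\end{rmks}

\section{The criterion}\label{main}
We can now prove Hitchin's result.

\begin{prp}\label{crit}
A point $x\in X$ is very stable if and only if the $n$ roots of $p$ in $\PP^1$ are distinct.
\end{prp}

\begin{prf}
Suppose that the roots are distinct and let $y$ be nilpotent, so that $ap=b^2$. Being square-free, $p$ divides $b$, and hence
$$b=\ell p,\qquad a=\ell^2p$$
for a polynomial $\ell$. Since $\deg a\le n+2$ and $\deg p\ge n-1$, we have $\deg \ell\le 1$. Evaluating the identity $a-2\ell b+\ell^2p=0$ at $\mu_i$ gives
$$d_i\bigl(y_i-\ell(\mu_i)x_i\bigr)^2=0$$
for every $i$. By (\ref{zero}), $y$ is zero in $T_x^*X$.

Conversely, suppose that $\alpha\in\PP^1$ is a multiple root. Set
$$(g,t)=(z-\alpha,\,1)\quad\mbox{if }\alpha\ne\infty,\qquad\qquad (g,t)=(1,\,z^2)\quad\mbox{if }\alpha=\infty,$$
so that $p=g^2h$ with $\deg h\le n-2$. Let $w_i$ be a square root of $h(\mu_i)/d_i$. Then $x_i^2=g(\mu_i)^2w_i^2$ by (\ref{values}), and we choose the sign of $w_i$ to make $x_i=g(\mu_i)w_i$. Now put $y_i=t(\mu_i)w_i$. The polynomials $gth$ and $t^2h$ have degrees at most $n$ and $n+2$, so the uniqueness in (\ref{values}) gives
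$$b=gth,\qquad a=t^2h.$$
Thus $\deg b\le n+1$ and $ap=b^2$, which says that $y$ is a nilpotent cotangent vector. If it were of the form (\ref{zero}), the same uniqueness would give $b=\ell p$ with $\deg\ell\le 1$. But $b/p=t/g$ is $(z-\alpha)^{-1}$ or $z^2$. So $y$ is non-zero in $T_x^*X$, and $x$ is not very stable.
\end{prf}

\begin{rmks}

\noindent 1. We never divide by $x_i$ or by $\alpha-\mu_i$. This is why a root of $p$ at one of the $\mu_i$, or equivalently a vanishing coordinate, needs no separate treatment.

\noindent 2. The Higgs field of \cite[Section 3]{H} is
$$\Phi=\begin{pmatrix}-b&p\\ -a&b\end{pmatrix}\frac{dz}{D}.$$
Adding a conormal vector to $y$ conjugates $\Phi$ by a unipotent triangular matrix whose off-diagonal entry has degree $\le 1$. In these terms, the first half of the proof finds such a matrix, with entry $b/p$, which removes $b$ and $a$ together.
\end{rmks}

\section{Wobbly points}
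To find every nilpotent vector at $x$, we extract from $p$ its largest square factor. Let $r_\alpha$ be the multiplicity of the root $\alpha\in\PP^1$ and put $m=\sum_\alpha\lfloor r_\alpha/2\rfloor$. Then $p=g^2h$, where $h$ is square-free and
$$\deg g\le m,\qquad n-2m-1\le \deg h\le n-2m.$$
As in the last section we can solve
\begin{equation}\label{w}
d_iw_i^2=h(\mu_i),\qquad x_i=g(\mu_i)w_i\qquad (1\le i\le N).
\end{equation}
There are two choices for $w_i$ when $g(\mu_i)=0$ and $h(\mu_i)\ne 0$, and one otherwise. So (\ref{w}) has $2^k$ solutions, where $k$ is the number of the $\mu_i$ which are roots of $p$ of positive even multiplicity.

\begin{prp}\label{cone}
The set of nilpotent vectors in $T^*_xX$ is the union of $2^k$ distinct linear subspaces of dimension $m$. These are the images of the spaces
$$L_w=\{(t(\mu_1)w_1,\dots,t(\mu_N)w_N):\ t\in\C[z],\ \deg t\le m+1\},$$
where $w$ runs over the solutions of {\rm (\ref{w})}.
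\end{prp}

\begin{prf}
For $y\in L_w$ interpolation gives $b=gth$ and $a=t^2h$, of degrees at most $n+1$ and $n+2$. Hence $y$ is a cotangent vector and satisfies (\ref{nil}). The formula for $b$ shows that $y$ determines $t$, so $\dim L_w=m+2$. The conormal vectors (\ref{zero}) form the two-dimensional subspace $t=\ell g$, so the image of $L_w$ has dimension $m$. If $L_w$ and $L_{w'}$ have the same image then they are equal, and $w'_i=t(\mu_i)w_i$ for some $t$ of degree $\le m+1$. Computing $b$ for $y=w'$ in both spaces gives $gh=gth$, so $t=1$ and $w'=w$.

Now let $y$ be any nilpotent vector. From $ag^2h=b^2$ we see that $g$ divides $b$, and then that the square-free polynomial $h$ divides $b/g$. So $b=gth$ and $a=t^2h$ for a polynomial $t$, and the bounds on $\deg a$ and $\deg h$ give $\deg t\le m+1$. Take any solution $w$ of (\ref{w}) and evaluate at $\mu_i$:
$$x_iy_i=x_i\,t(\mu_i)w_i,\qquad y_i^2=t(\mu_i)^2w_i^2.$$
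Where $x_i\ne 0$ the first equation gives $y_i=t(\mu_i)w_i$. Where $x_i=0$ the second gives this up to sign, and changing the sign of $w_i$ preserves (\ref{w}). So $y$ lies in one of the $L_w$.
\end{prf}

\end{document}
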